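\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Jbb}{\mathbb{J}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
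\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The exact law and the tails of the value\\ of a Gaussian zero-sum game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact formula for the density of the value $v(M)$ of the zero-sum game on an $n\times m$ standard Gaussian matrix. From it we derive upper and lower bounds on both tails of $v(M)$ that match, up to universal constants in the exponent, for all $1\le n\le m$ and deviations of every size. This is the optimal form of a theorem of Cosson and Massouli\'e, who obtained upper bounds for $m\le 2n$. In particular the variance is of order $1/(n^2\log(em/n))$ for every shape. We also show that $v(M)$ is within $O(n^{-1/2})$ of an explicit Gaussian law in total variation, uniformly in $m$. When $m/n$ converges, we find the exact tail exponents at all scales, including a bounded, non-convex large deviation rate function.
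\end{abstract}

\tableofcontents

\section{Introduction}
By the minimax theorem \cite{vN}, a matrix $M\in\Rbb^{n\times m}$ has a well-defined value
\[
v(M)=\min_{\bx\in\Delta_n}\max_{\by\in\Delta_m}\bx^TM\by=\max_{\by\in\Delta_m}\min_{\bx\in\Delta_n}\bx^TM\by ,
\]
where $\Delta_n$ is the probability simplex. It is the amount that the row player pays to the column player when both randomize optimally. The problem of finding the distribution of $v(M)$ for a random matrix goes back at least to Cover \cite{Cover}, who found the law of its sign. We consider independent $\Ncal(0,1)$ entries. Since $v(-M^T)=-v(M)$, we assume $n\le m$.

Our starting point is the main theorem of Cosson and Massouli\'e \cite{CM}. It states that for $n\le m\le 2n$ and $s>0$,
\begin{equation}\label{eq:CM}
\frac14\,\frac{\sqrt m-\sqrt n}{n}-\frac sn\le v(M)\le 40\sqrt2\,\frac{\sqrt m-\sqrt n}{n}+\frac sn
\end{equation}
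outside an event of probability at most $c_1e^{-c_2s^2}+c_3e^{-c_4n}$. The two centerings in \eqref{eq:CM} differ by a constant factor, the bound stops improving when $s$ reaches $\sqrt n$, and the aspect ratio is at most two. We remove these three limitations and prove that the resulting bounds are optimal.

\paragraph{Main results.} Let $L=\log(em/n)$. We define an explicit center $\mu$ and an explicit scale $\sigma$, of order $1/(n\sqrt L)$, and prove the following.
\begin{enumerate}[label=\roman*.]
\item For all $n\le m$ and all $s\ge0$, the logarithms of $\Pbb(v(M)\ge\mu+s)$ and $\Pbb(v(M)\le\mu-s)$ are determined up to universal constants (Theorem~\ref{th:main}).
\item The total variation distance from the law of $v(M)$ to $\Ncal(\mu,\sigma^2)$ is $O(n^{-1/2})$, with no restriction on $m$ (Theorem~\ref{th:tv}).
\item If $m/n$ converges, the logarithms of both tails are determined with their exact constants, at every scale (Theorem~\ref{th:ldp}).
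\end{enumerate}
All three rest on an identity (Theorem~\ref{th:exact}) that gives the joint law of the value and the optimal strategies in terms of $n+m$ independent Gaussian variables. The identity holds in every dimension, and for a Gaussian matrix with an arbitrary mean.

\paragraph{Relation to statistical physics.} Berg and Engel \cite{BE} computed the typical value at a fixed aspect ratio by the replica method, and $\mu$ is defined by self-consistent equations of that kind. Our identity says that the density of $v(M)$ at $t$ is a weighted probability that an empirical version of these equations is solvable at $t$. The tails then reflect a competition between a small change in many columns and a large change in one column. The second mechanism, familiar from sums with stretched exponential tails \cite{Nagaev}, makes the upper tail much heavier than the lower tail when $m\gg n$.

\paragraph{Previous works.} The order $1/n$ for square games was suggested by the simulations of Faris and Maier \cite{FM}, restated as a conjecture by Jonasson \cite{Jonasson}, and proved in \cite{CM} with Gordon's inequality \cite{Gordon}. The closest later work is that of Zhou \cite{Zhou}. For square games with any symmetric entry law of unit variance, he proves that $nv(M)$ converges to $\Ncal(0,\pi^2/4)$, jointly with the support size. He also gives Gaussian upper bounds up to the scale $n^{-1/2}$, and notes the lower bound on the tail that comes from one exceptional pure strategy. The limit law at $m=n$ is therefore not new here. Our results are restricted to Gaussian entries, but cover all shapes and all deviations.

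Exact distributions were obtained for uniform $2\times m$ games by Thomas and David \cite{TD}, and for Cauchy games by Roberts \cite{Roberts}. Summing over the possible supports, as we do, is a standard step \cite{Jonasson,MB,Roberts,Zhou}. McLennan and Berg \cite{MB} use integral formulas of this type to count the equilibria of Gaussian bimatrix games. Kabluchko and Zaporozhets \cite{KZ} compute the probability that a given point lies in the convex hull of Gaussian vectors, which is the analogous problem with the constraint $M\by=t\one$ in place of $M\by\ge t\one$.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} defines $\mu$ and $\sigma$ and states three lemmas on truncated Gaussian variables, proved in Appendix~\ref{ap}. Section~\ref{sec:main} contains the exact identity and the results valid for every shape. Section~\ref{sec:ldp} gives the exact exponents for proportional shapes, and Section~\ref{sec:open} lists what remains open.

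\section{Preliminaries}\label{sec:prelim}
\subsection{Notations and definitions}
\textit{Generals.} The letters $c,C$ denote positive universal constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $\|\cdot\|$ for the Euclidean norm, $\br{x}=1+\|x\|$, and $\bz^+$ for the coordinatewise positive part. The all-ones vector and matrix are $\one$ and $\Jbb$. We set
\[
L=\log(em/n),\qquad \ell=\sqrt L,\qquad N(\bz)=\|\bz\|_1/\|\bz\|,\qquad N(0)=0 .
\]

\textit{Gaussian and binomial variables.} The standard Gaussian density and distribution function are $\varphi$ and $\Phi$, and $\varphi_k$ is the standard Gaussian density on $\Rbb^k$. We use that $e^{s^2/2}\Phi(-s)$ is decreasing and that $\varphi(s)/\Phi(-s)\asymp\br s$ for $s\ge-1$. The binomial mass function is $\Bin(k;m,p)$. If $\varsigma^2=mp(1-p)\ge1$ and $k=mp+\varsigma z$ with $|z|\le\varsigma/2$, Stirling's formula gives
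\begin{equation}\label{eq:stirling}
\varsigma\Bin(k;m,p)=\varphi(z)\exp\big(O(\br z^3/\varsigma)\big).
\end{equation}

\textit{Truncated Gaussian variables.} Let $\xi_s$ be an $\Ncal(s,1)$ variable conditioned to be positive, let $Y_s$ be its standardization, and let $\nu(s)=\sqrt{\Var\xi_s}/\Ebb\xi_s$. Define
\[
r(s)=\Ebb\xi_s^2,\quad \eta(s)=\frac{\Ebb\xi_s}{\sqrt{r(s)}},\quad \zeta(s)=\sqrt{\Phi(s)}\,\eta(s),\quad
\tau(s)=\tfrac12\nu(s)^2\eta(s)^3\sqrt{\Var(Y_s^2-2\nu(s)Y_s)}.
\]
Integration by parts gives $r(s)=1+s\Ebb\xi_s$, so that
\begin{equation}\label{eq:Theta}
\Theta(s):=s\eta(s)=r(s)^{1/2}-r(s)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:functions}
Uniformly in $s\in\Rbb$,
\[
\eta\asymp1,\quad \Theta'\asymp1,\quad |\eta'|\le C\br s^{-3},\quad |\eta''|\le C\br s^{-4},\quad \tau\asymp\br{s^+}^{-2},\quad |(\log\tau)'|\le C\br s^{-1}.
\]
For $s$ bounded below, $\zeta\asymp1$, $0\le1-\zeta\le C\br s^{-2}$ and $|\zeta'|\le C\br s^{-3}$. As $s\to+\infty$ we have $r\sim s^2$, $\tau^2\sim1/(2s^4)$ and $\zeta'\sim s^{-3}$. As $s\to-\infty$ we have $r\sim2/s^2$, $\eta^2\to1/2$ and $\tau^2\to1/8$.
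\end{lemma}

For $k\ge2$, let $f_{k,s}$ be the density of $N(\bz)$ when $\bz$ consists of $k$ independent copies of $\xi_s$.

\begin{lemma}\label{lem:llt}
For $k\ge C$ and all $s,z\in\Rbb$,
\[
\tau(s)\,f_{k,s}\big(\sqrt k\,\eta(s)+\tau(s)z\big)\ge\varphi(z)-Ck^{-1/2}\br z^{-6}.
\]
If $s$ stays in a bounded set and $|z|\le c\sqrt k$, the left-hand side is $\exp(-z^2/2+O(1+|z|^3/\sqrt k))$, with constants depending on that set.
\end{lemma}

\subsection{Preliminaries on random games}
For Lebesgue-almost every matrix, the optimal strategies $\bx,\by$ are unique and their supports have a common size $K$; see \cite{BKS} or \cite[Proposition 2.1]{CM}.

\textit{The center.} Define $T$ by $\Theta(T(\alpha))=-\Theta(-\alpha)$, so that $T(0)=0$ and $T'\asymp1$. Put
\[
\Upsilon(\alpha)=\log\frac{\Phi(T(\alpha))}{\Phi(-\alpha)},\qquad V(\alpha)=\frac{\alpha}{\zeta(T(\alpha))}.
\]
Then $\Upsilon(0)=0$, $\Upsilon'(\alpha)\asymp\br\alpha$ for $\alpha\ge-1$, and $V'(\alpha)\to1$ as $\alpha\to\infty$. Let $\alpha_*\ge0$ solve $\Upsilon(\alpha_*)=\log(m/n)$, and let $\beta_*=T(\alpha_*)$. By \eqref{eq:Theta}, this pair is characterized by
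\[
m\Phi(-\alpha_*)=n\Phi(\beta_*)=:k_*,\qquad r(-\alpha_*)\,r(\beta_*)=1 .
\]
Set $a_*=\sqrt{k_*}\,\eta(\beta_*)$, $b_*=\sqrt{k_*}\,\eta(-\alpha_*)$, $P_*=\sqrt{k_*r(-\alpha_*)}$ and $Q_*=\sqrt{k_*r(\beta_*)}$. The center is
\[
\mu=\alpha_*/a_*=\beta_*/b_*=V(\alpha_*)/\sqrt n .
\]
From \eqref{eq:Theta} and Lemma~\ref{lem:functions} we obtain
\begin{gather}
P_*Q_*=k_*\in[n/2,n],\qquad Q_*-P_*=\mu a_*b_*,\qquad a_*\asymp b_*\asymp\sqrt n,\qquad Q_*\asymp\ell\sqrt n,\label{eq:base}\\
\br{\alpha_*}\asymp\br{\beta_*}\asymp\ell,\qquad 0\le\sqrt n\mu-\alpha_*\le C/\ell,\qquad m\Phi(-\sqrt n\mu)\asymp n.\label{eq:base2}
\end{gather}

\textit{The scale.} We define
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1{a_*^2b_*^2}\left[\frac{k_*\Phi(\alpha_*)}{4Q_*^2}+\frac{k_*\Phi(-\beta_*)}{4P_*^2}+\frac{Q_*^2\beta_*^2\tau(\beta_*)^2+P_*^2\alpha_*^2\tau(-\alpha_*)^2}{(P_*+Q_*)^2}\right].
\end{equation}
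The first term in the bracket is of order $1/L$ and the others are $O(1/L)$, so $\sigma\asymp1/(n\ell)$. For $m=n$ we find $\mu=0$ and $\sigma=\pi/(2n)$. As $m/n\to\infty$, Lemma~\ref{lem:functions} gives $\alpha_*^2\sim2\beta_*^2\sim2L$, and then $\mu\sim\sqrt{2L/n}$ and $\sigma^2\sim2/(n^2L)$.

\textit{Empirical counterparts.} Let $\bg\sim\Ncal(0,I_n)$ and $\bh\sim\Ncal(0,I_m)$ be independent, and put
\begin{align*}
K_g(\beta)&=\#\{i:g_i>-\beta\},& a_g(\beta)&=N((\bg+\beta\one)^+),& \bar a(\beta)&=\sqrt n\,\zeta(\beta),\\
K_h(\alpha)&=\#\{j:h_j>\alpha\},& b_h(\alpha)&=N((\bh-\alpha\one)^+),& \bar b(\alpha)&=\sqrt m\,\zeta(-\alpha).
\end{align*}
The function $a_g$ is nondecreasing, being the left derivative of the convex function $\|(\bg+\beta\one)^+\|$. Likewise $b_h$ is nonincreasing. Let
\[
\Ical=[\alpha_-,\alpha_+]=\{\alpha\ge-1: n/8\le m\Phi(-\alpha)\le2n\},\qquad \psi(x)=\min\{nx^2,\sqrt{nx}+nx/L\}.
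\]
Every $\alpha\in\Ical$ satisfies $|\alpha-\alpha_*|\le C/\ell$.

\begin{lemma}\label{lem:conc}
Fix $\alpha\in\Ical$, $\beta\ge-1$ and $0<\eps\le1/4$.
\begin{enumerate}[label=(\alph*)]
\item With probability at least $1-Ce^{-cn\eps^2}$,
\[
\Big|\log\frac{K_g(\beta)}{n\Phi(\beta)}\Big|\le\eps,\quad \Big|\log\frac{K_h(\alpha)}{m\Phi(-\alpha)}\Big|\le\eps,\quad \Big|\log\frac{a_g(\beta)}{\bar a(\beta)}\Big|\le\frac{\eps}{\br\beta^2},\quad \log\frac{b_h(\alpha)}{\bar b(\alpha)}\le\eps .
\]
\item For every $x>0$, $\ \Pbb\big(b_h(\alpha)^2\le\bar b(\alpha)^2/(1+x)\big)\le Cn\,e^{-c\min\{n,\psi(x)\}}$.
\item If $n\ge C$, $n/4\le k\le n$ and $\eps\ge n^{-2/5}$, then $f_{k,-\alpha}\big((1-\eps)\sqrt k\,\eta(-\alpha)\big)\ge c\,e^{-C(\sqrt{n\eps}+n\eps/L)}$.
\end{enumerate}
\end{lemma}

\section{Random games of arbitrary shape}\label{sec:main}
\subsection{Main result and implications}
For $d\ge0$, let $t_\pm=t_\pm(d)=\mu\pm d/\sqrt{nL}$, and define
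\begin{align*}
\Psi_+(d)&=\begin{cases}\min\{nd^2,\ \sqrt{nd}+d+nd/L\}&\text{if }d\le L,\\ n+d^2/L&\text{if }d>L,\end{cases}\\
\Psi_-(d)&=\begin{cases}nd^2&\text{if }d\le1,\\ m\Phi(-\sqrt n\,t_-)+m\min\{t_-,0\}^2&\text{if }d>1.\end{cases}
\end{align*}

\begin{theorem}\label{th:main}
There are universal constants $c,C>0$ such that, for all $1\le n\le m$ and all $d\ge0$, a matrix $M\in\Rbb^{n\times m}$ with i.i.d.\ $\Ncal(0,1)$ entries satisfies
\begin{align*}
c\,e^{-C\Psi_+(d)}&\le\Pbb(v(M)\ge t_+)\le C\,e^{-c\Psi_+(d)},\\
c\,e^{-C\Psi_-(d)}&\le\Pbb(v(M)\le t_-)\le C\,e^{-c\Psi_-(d)}.
\end{align*}
\end{theorem}

\begin{theorem}\label{th:tv}
For all $1\le n\le m$, the total variation distance between the law of $v(M)$ and $\Ncal(\mu,\sigma^2)$ is at most $C/\sqrt n$.
\end{theorem}

We first record two properties of the exponents. For $d>1$, set $\delta=(nt_+^2-\alpha_*^2)/2$. Then
\begin{equation}\label{eq:Psi}
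\delta\asymp d+d^2/L,\qquad \Psi_+(d)\asymp\delta+\sqrt{n\delta}+n\min\{1,\delta/L\},\qquad \Psi_-(d)\ge c(n+d).
\end{equation}
The claims on $\delta$ and $\Psi_+$ follow from \eqref{eq:base2}. For the last claim, if $t_-\ge0$, integrating $\varphi(s)/\Phi(-s)$ over $[\sqrt nt_-,\sqrt n\mu]$ gives $\Psi_-(d)\ge cne^{cd}$. If $t_-<0$, then $n+d\le n+CL+\sqrt{nL}\,|t_-|\le Cm(1+t_-^2)\le C\Psi_-(d)$.

The two theorems have the following consequences.
\begin{enumerate}[label=\roman*.]
\item \emph{Mean and variance.} With $z=\sqrt n\,d$ we have $\Psi_\pm(d)\ge c\min\{z^2,\sqrt z\}$, and both tails have probability at least $c$ when $z=1$. Hence, for all $n\le m$,
\[
|\Ebb v(M)-\mu|\le\frac{C}{n\sqrt{\log(em/n)}},\qquad \Var v(M)\asymp\frac1{n^2\log(em/n)} .
\]
By Theorem~\ref{th:tv} and uniform integrability, $\Ebb v(M)=\mu+o(\sigma)$ and $\Var v(M)\sim\sigma^2$ as $n\to\infty$, uniformly in $m$. If also $m/n\to\infty$, the variance is asymptotic to $2/(n^2\log(m/n))$.
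\item \emph{Nearly square games.} For $m\le2n$ we have $\mu\asymp(\sqrt m-\sqrt n)/n$, and a deviation $s/n$ from $\mu$ has exponent of order $\min\{s^2,\,n+s^2/n\}$ on either side. Thus the two centerings in \eqref{eq:CM} can be replaced by one. The additive term $e^{-c_4n}$ cannot simply be deleted, because the tails have a plateau for $\sqrt n\le s\le n$.
\item \emph{Wide games.} The lower tail has a quadratic exponent up to about $\sqrt n$ standard deviations. For the upper tail this range is only $n^{1/6}+\sqrt n/L$. If $n$ stays bounded and $m\to\infty$, every limit of the standardized value has an upper tail at least $ce^{-Cz}$. So, as $m\to\infty$, the standardized value is asymptotically Gaussian if and only if $n\to\infty$.
\end{enumerate}

\subsection{An approach via an exact comparison identity}
Gordon's inequality compares a min-max problem on a Gaussian matrix with one on two Gaussian vectors. Its proof adds an independent noise of size $\|\bx\|\|\by\|$, which at equilibrium is at least $1/n$. This is much larger than $\sigma$ when $m\gg n$. We use instead an identity that involves the same two vectors.

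Let $A\in\Rbb^{n\times m}$ be deterministic. For $t\in\Rbb$, put $A_t=A-t\Jbb$ and consider the system
\begin{equation}\label{eq:system}
Q\bu=(\bg-A_t\bw)^+,\qquad P\bw=(\bh+A_t^T\bu)^+,\qquad \|\bu\|=\|\bw\|=1,\qquad P,Q>0 .
\end{equation}
A solution is a saddle point of $\bu^TA_t\bw-\bg^T\bu+\bh^T\bw$ on the nonnegative parts of the unit balls, at which each vector is the only best response to the other. Saddle points form a product set, so there is at most one solution. Let $\Ecal_t$ be the event that a solution exists and that $\bu$ and $\bw$ have supports of equal size.

\begin{theorem}\label{th:exact}
Suppose that $M-A$ has i.i.d.\ $\Ncal(0,1)$ entries, and let $\bx,\by$ be the optimal strategies of $M$. For every measurable $F\ge0$,
\[
\Ebb\,F\Big(\frac{\bx}{\|\bx\|},\frac{\by}{\|\by\|},v(M)\Big)=\int_\Rbb\Ebb\Big[F(\bu,\bw,t)\,\|\bu\|_1\|\bw\|_1(P+Q)\,;\ \Ecal_t\Big]\dd t .
\]
In particular $v(M)$ has density $\rho(t)=\Ebb[\,\|\bu\|_1\|\bw\|_1(P+Q)\,;\,\Ecal_t]$.
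\end{theorem}

\begin{proof}
Fix sets $\Rcal$ of rows and $\Ccal$ of columns, both of size $k$. We compute the contribution of these supports to each side, as a density with respect to $\dd t$ and the surface measures in $\bu,\bw$. The vectors $\bu,\bw$ are viewed as positive unit vectors of $\Rbb^k$, extended by zero when needed. Let $U,W$ be $k\times(k-1)$ matrices whose columns are orthonormal bases of $\bu^\perp,\bw^\perp$, chosen smoothly. Let $A'$ be the restriction of $A_t$ to $\Rcal\times\Ccal$, and set
\[
a=\|\bu\|_1,\qquad b=\|\bw\|_1,\qquad \omega=-\bu^TA'\bw,\qquad B=U^TA'W,
\]
\[
\Xi=\varphi_{k-1}(U^TA'\bw)\,\varphi_{k-1}(W^TA'^T\bu)\prod_{i\notin\Rcal}\Phi\big((A_t\bw)_i\big)\prod_{j\notin\Ccal}\Phi\big(-(A_t^T\bu)_j\big).
\]

\emph{The game.} The pair $(\bu/a,\bw/b)$ is optimal with value $t$ if and only if two conditions hold. First, the submatrix $X=M_{\Rcal\Ccal}$ has the form $X=t\Jbb+UZW^T$ for a $(k-1)\times(k-1)$ matrix $Z$. Second, $((M-t\Jbb)\bw)_i\ge0$ for $i\notin\Rcal$ and $((M-t\Jbb)^T\bu)_j\le0$ for $j\notin\Ccal$. These inequalities involve disjoint sets of entries outside $X$, and their probabilities are the $\Phi$ factors in $\Xi$.

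The differential of $(t,\bu,\bw,Z)\mapsto X$ is block triangular. Indeed $\bu^T\dd X\,\bw=ab\,\dd t$. Modulo $\dd t$, we have $\bu^T\dd X\,W=-(U^T\dd\bu)^TZ$ and $U^T\dd X\,\bw=-ZW^T\dd\bw$. Modulo $\dd t,\dd\bu,\dd\bw$, we have $U^T\dd X\,W=\dd Z$. The Jacobian is therefore $ab(\det Z)^2$. In the same bases, the four blocks of $X-A_{\Rcal\Ccal}$ are $\omega$, $-\bu^TA'W$, $-U^TA'\bw$ and $Z-B$. By the area formula and almost sure uniqueness, the density on the left-hand side is
\begin{equation}\label{eq:left}
ab\;\Xi\,\varphi(\omega)\;\Ebb\det(B+G)^2,
\end{equation}
where $G$ is a $(k-1)\times(k-1)$ standard Gaussian matrix.

\emph{The auxiliary system.} On the supports, \eqref{eq:system} reads $\bg_\Rcal=Q\bu+A'\bw$ and $\bh_\Ccal=P\bw-A'^T\bu$. For fixed $t$, this defines a map of $(\bu,\bw,P,Q)$, which is injective by the uniqueness above. Its Jacobian is
\[
\det\begin{pmatrix}QI&B\\-B^T&PI\end{pmatrix}=\det(PQ\,I+B^TB).
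\]
The conditions off the supports again produce the $\Phi$ factors in $\Xi$. Since $\bu^T\bg=Q-\omega$ and $\bw^T\bh=P+\omega$, the solution has density
\begin{equation}\label{eq:aux}
\Xi\,\varphi(Q-\omega)\varphi(P+\omega)\det(PQ\,I+B^TB).
\end{equation}
Now $\varphi(Q-\omega)\varphi(P+\omega)=\varphi(\omega)\varphi(P-Q+\omega)e^{-PQ}$. The map $(P,Q)\mapsto(P-Q,PQ)$ is a bijection from $(0,\infty)^2$ to $\Rbb\times(0,\infty)$ with Jacobian $P+Q$. Multiplying \eqref{eq:aux} by $ab(P+Q)$ and integrating over $P,Q$, we get
\begin{equation}\label{eq:right}
ab\;\Xi\,\varphi(\omega)\int_0^\infty e^{-y}\det(yI+B^TB)\,\dd y .
\end{equation}

\emph{Comparison.} By orthogonal invariance we may take $B$ diagonal, with entries $\lambda_i$. Distinct principal minors of $G$ are orthogonal in $L^2$, and a minor of order $j$ has second moment $j!$. Hence
\[
\Ebb\det(B+G)^2=\sum_{S\subset[k-1]}(k-1-|S|)!\prod_{i\in S}\lambda_i^2=\int_0^\infty e^{-y}\prod_i(y+\lambda_i^2)\,\dd y ,
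\]
and \eqref{eq:left} equals \eqref{eq:right}.
\end{proof}

From now on $A=0$. For variables $(k,a,b,t)$ we always write
\[
\alpha=ta,\qquad\beta=tb,\qquad\omega=tab,\qquad\chi=t^2(k-a^2)(k-b^2).
\]
On $\Ecal_t$, the numbers $a=\|\bu\|_1$, $b=\|\bw\|_1$ and the common support size $k$ satisfy
\begin{equation}\label{eq:empirical}
k=K_g(\beta)=K_h(\alpha)\ge1,\qquad a=a_g(\beta),\qquad b=b_h(\alpha),\qquad 1\le a,b\le\sqrt n .
\end{equation}

\begin{corollary}\label{cor:density}
Let $c_k=2^{3/2}\,4^{-k}\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$. The density of $v(M)$ is
\begin{equation}\label{eq:explicit}
\rho(t)=\sum_{k=1}^n\binom nk\binom mk c_k\,\Ebb\Big[ab\Big(1+\frac{\chi}{k-1}\Big)e^{-t^2(ka^2+kb^2-a^2b^2)/2}\,\Phi(ta)^{m-k}\Phi(-tb)^{n-k}\Big],
\end{equation}
where in the $k$-th term $a,b$ are independent copies of $N(\bz)$ for $\bz\sim\Ncal(0,I_k)$, and $\chi/(k-1)=0$ for $k=1$. Moreover, on $\{K=k\}$ with $k\ge2$, the triple $(N(\bx),N(\by),v(M))$ has density
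\begin{equation}\label{eq:product}
\rho_k(a,b,t)=\Bin(k;n,\Phi(\beta))\,\Bin(k;m,\Phi(-\alpha))\,f_{k,\beta}(a)\,f_{k,-\alpha}(b)\;\Wcal,
\end{equation}
where $\Wcal=abS\,(1+\chi/(k-1))$ and $\sqrt{\omega^2+4k-4}\le S\le\sqrt{\omega^2+4k}$.
\end{corollary}

\begin{proof}
Here $B=-t(U^T\one)(W^T\one)^T$ has rank at most one and squared norm $\chi$, so $\Ebb\det(B+G)^2=(k-1)!\,(1+\chi/(k-1))$. The positive part of the unit sphere has area $2^{1-k}\pi^{k/2}/\Gamma(k/2)$. Integrating \eqref{eq:left} and using the duplication formula for $\Gamma(k)$ gives \eqref{eq:explicit}.

Next, \eqref{eq:aux} is equal to
\[
\big[\Phi(-\beta)^{n-k}\varphi_k(Q\bu-\beta\one)Q^{k-1}\big]\,\big[\Phi(\alpha)^{m-k}\varphi_k(P\bw+\alpha\one)P^{k-1}\big]\Big(1+\frac\chi{PQ}\Big).
\]
Up to the binomial weights, the brackets are the densities in polar coordinates of $k$ copies of $\xi_\beta$ and of $\xi_{-\alpha}$. This gives \eqref{eq:product} with $\Wcal=ab\,\Ebb[P+Q+\chi(1/P+1/Q)]$, where $P$ and $Q$ have densities proportional to $P^{k-1}e^{-\omega P-P^2/2}$ and $Q^{k-1}e^{\omega Q-Q^2/2}$. Integration by parts yields $\Ebb Q-\omega=(k-1)\Ebb(1/Q)$ and $\Ebb Q^2=k+\omega\Ebb Q$. By Jensen's inequality, $k-1\le\Ebb Q\,(\Ebb Q-\omega)\le k$. The same holds for $P$ with $-\omega$ in place of $\omega$, and the claim follows with $S=\Ebb P+\Ebb Q$.
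\end{proof}

\subsection{Proof of Theorem \ref{th:tv}}\label{sec:tv}
We may assume that $n$ is large. We bound \eqref{eq:product} from below by a Gaussian density of total mass one, up to an error of mass $O(n^{-1/2})$. As in Scheff\'e's lemma, and in \cite{Zhou}, no upper bound is then needed. The four random factors in \eqref{eq:product} are governed by
\[
D_0=k-n\Phi(\beta),\quad D_1=a-\sqrt k\,\eta(\beta),\quad D_2=b-\sqrt k\,\eta(-\alpha),\quad D_3=k-m\Phi(-\alpha).
\]
These functions of $(k,a,b,t)$ all vanish at $(k_*,a_*,b_*,\mu)$.

\paragraph{Step 1: linearization.} In this step everything is evaluated at that point, and we drop the stars. Put $p=(k-b^2)/P$ and $q=(k-a^2)/Q$, both nonnegative. Since $\zeta(s)=\Ebb(g_1+s)^+/\|(g_1+s)^+\|_{L^2}$, differentiation gives $\bar a'(\beta)=q$ and $\bar b'(\alpha)=-p$. Therefore
\[
E_1:=\dd a-q\,\dd\beta=\dd D_1+\frac a{2k}\dd D_0,\qquad E_2:=\dd b+p\,\dd\alpha=\dd D_2+\frac b{2k}\dd D_3 .
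\]
The identity $\Ebb(g_1+s)^+=s\Phi(s)+\varphi(s)$ and \eqref{eq:base} give
\[
n\varphi(\beta)=Qa-\beta k=Pa-tqQb,\qquad m\varphi(\alpha)=Pb+\alpha k=Qb+tpPa .
\]
It follows that
\begin{equation}\label{eq:linear}
\dd D_3-\dd D_0=Qb(\dd\alpha-tq\,\dd\beta)+Pa(\dd\beta+tp\,\dd\alpha)=(P+Q)ab\,\dd t+Q\beta E_1+P\alpha E_2 .
\end{equation}
Modulo $\dd t$, we have $E_1\wedge E_2=(1+t^2pq)\,\dd a\wedge\dd b$. So by \eqref{eq:linear} the Jacobian of $(D_0,\dots,D_3)$ is
\[
\Wcal_*=ab(P+Q)(1+t^2pq)=ab\sqrt{\omega^2+4k}\,(1+\chi/k).
\]
Solving \eqref{eq:linear} for $\dd t$, with $k=PQ$ and $\omega=Q-P$, we also find
\begin{equation}\label{eq:dt}
ab\,\dd t=\frac{\dd D_3}{2Q}-\frac{\dd D_0}{2P}-\frac{Q\beta\,\dd D_1+P\alpha\,\dd D_2}{P+Q}.
\end{equation}

\paragraph{Step 2: rescaling.} Introduce coordinates $x=(x_0,x')$, with $x'=(x_1,x_2,x_3)$, by
\[
k=k_*+\frac{\sqrt n\,x_0}L,\qquad a=a_*+\frac{x_1}L,\qquad b=b_*+x_2,\qquad t=\mu+\frac{x_3}{n\ell},
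\]
and let $H(x)=(LD_0/\sqrt n,\ LD_1,\ D_2,\ D_3/\sqrt n)$. Consider first and second derivatives with respect to $x/\sqrt n$, on $\|x\|\le c\sqrt n$. Those of $\alpha$ are $O(1/\ell)$, those of $\beta$ are $O(\ell)$, and $\br\beta\asymp\ell$ on this set. Also $m\varphi(\alpha)\asymp n\ell$. By Lemma~\ref{lem:functions}, the first and second derivatives of $H/\sqrt n$ are bounded. Thus
\[
H(x)=\Lambda x+O(\|x\|^2/\sqrt n),\qquad\|\Lambda\|\le C,\qquad \det\Lambda=\frac{\Wcal_*}{n^{3/2}\ell}\ge c,
\]
where the last bound comes from \eqref{eq:base}. Hence $\|\Lambda^{-1}\|\le C$. Define
\[
s_0^2=L^2\Phi(\beta_*)\Phi(-\beta_*),\quad s_1=L\tau(\beta_*),\quad s_2=\tau(-\alpha_*),\quad s_3^2=\tfrac mn\Phi(\alpha_*)\Phi(-\alpha_*).
\]
Then $s_0\le C$ and $s_1,s_2,s_3\asymp1$. Replacing $(\alpha_*,\beta_*)$ by $(\alpha,\beta)$ changes these four quantities by $O(\|x\|/\sqrt n)$. Similarly $\Wcal/(n^{3/2}\ell)=\det\Lambda+O(\br x/\sqrt n)$. To see this, write $\chi/k$ as the product of $nt^2/L$, $L(k-a^2)/n$ and $1-b^2/k$, each of which is bounded with bounded derivatives.

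Let $X=\Lambda^{-1}(s_iZ_i)_{0\le i\le3}$, where the $Z_i$ are independent standard Gaussian variables. By \eqref{eq:dt} and \eqref{eq:sigma}, the variable $\mu+X_3/(n\ell)$ has law $\Ncal(\mu,\sigma^2)$. Let $\mathfrak g$ be the density of $(X_1,X_2,X_3)$.

\paragraph{Step 3: comparison of densities.} Put
\[
\mathcal G(x)=\det\Lambda\prod_{i=1}^3\frac1{s_i}\varphi\Big(\frac{(\Lambda x)_i}{s_i}\Big),
\]
and let $\tilde\rho_k=\rho_k/(Ln\ell)$ be the density \eqref{eq:product} in the coordinates $x'$. By \eqref{eq:stirling}, Lemma~\ref{lem:llt} and Step 2, for $\|x\|\le n^{1/4}$,
\begin{equation}\label{eq:lowerdensity}
\tilde\rho_k(x')\ge\Bin(k;n,\Phi(\beta))\Big[\mathcal G(x)-\frac C{\sqrt n}\br x^2\prod_{i=1}^3\br{(\Lambda x)_i}^{-6}\Big].
\end{equation}
For $\|x\|>n^{1/4}$ the bracket is negative if $C$ is large, so \eqref{eq:lowerdensity} holds everywhere, with $\tilde\rho_0=\tilde\rho_1=0$. Since $\Lambda^{-1}$ is bounded, the error term is at most $Cn^{-1/2}\br{(\Lambda x)_0}^6\br{x'}^{-4}$.

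Fix $x'$ with $\|x'\|\le n^{1/4}$. This fixes $\beta$, and summing \eqref{eq:lowerdensity} over $k$ amounts to averaging the bracket over a binomial variable. Under this law, $H_0$ is $n^{-1/2}$ times a sum of $n$ independent centered variables of variance $s_0^2+O(\|x'\|/\sqrt n)$. Their moments are bounded, because $L^j\Phi(-\beta)\le C_j$. As $H_0$ is affine in $x_0$ with slope one, we have $(\Lambda x)_0=H_0+O(\|x'\|^2/\sqrt n)$ for every $k$.

View $\mathcal G$ as a function $\phi$ of $y=(\Lambda x)_0$. Its first three derivatives are $O(\br y^6\br{x'}^{-6})$, and $\Ebb\phi(s_0Z_0)=\mathfrak g(x')$. We replace the summands of $H_0$ one at a time by $\Ncal(0,s_0^2)$ variables and expand $\phi$ to third order, as in Lindeberg's proof of the central limit theorem. This gives
\[
\sum_k\tilde\rho_k(x')\ge\mathfrak g(x')-Cn^{-1/2}\br{x'}^{-4}.
\]
The function $\br{x'}^{-4}$ is integrable on $\Rbb^3$, and $\mathfrak g$ has mass $O(n^{-1/2})$ outside $\{\|x'\|\le n^{1/4}\}$. Hence $\int(\mathfrak g-\sum_k\tilde\rho_k)^+\le C/\sqrt n$. Projecting on $x_3$ proves the theorem.\qed

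\subsection{Proof of the upper bounds in Theorem \ref{th:main}}
On $\Ecal_t$ we have $P+Q=\bg^T\bu+\bh^T\bw\le\|\bg\|+\sqrt n\|\bh\|_\infty$ and $ab\le n$. Since $\Ebb\|\bh\|_\infty^2\le C\log(em)\le CnL$, Theorem~\ref{th:exact} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:CS}
\rho(t)\le Cn^2\ell\;\Pbb(\Ecal_t)^{1/2}.
\end{equation}
We must therefore show that \eqref{eq:empirical} is rarely solvable when $t$ is far from $\mu$.

\begin{lemma}\label{lem:stability}
Let $0<\eps\le c$. Outside an event of probability at most $Cn^2e^{-c\psi(\eps)}$, every solution $(k,a,b,t)$ of \eqref{eq:empirical} satisfies
\[
\sqrt{nL}\,|t-\mu|+\frac{|k-k_*|}n+\frac{|a-a_*|+|b-b_*|}{\sqrt n}\le C\eps .
\]
Outside an event of probability at most $Cn^2e^{-cn\eps^2}$, every solution satisfies $t\ge\mu-C\eps/\sqrt{nL}$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large and $\eps\ge n^{-1/2}$, since otherwise the statement is empty. With probability $1-Ce^{-cn}$,
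\[
\tfrac n4\le K_g(0)\le\tfrac{3n}4,\quad K_h(0)\ge\tfrac n4,\quad K_g(-1)<\tfrac n4,\quad K_h(-1)>\tfrac{3n}4,\quad K_h(\alpha_+)<\tfrac n4,
\]
and also $K_h(\alpha_-)>n$ if $\alpha_->-1$. Both $\alpha$ and $\beta$ have the sign of $t$. Hence $k\ge n/4$, and $k\le3n/4$ if $t<0$. By monotonicity, $\alpha\in\Ical$ and $\beta\ge-1$. As $\beta=\alpha b/a$, we get $\beta\in\Ical'=\{\beta\ge-1:\ell/n\le2+\beta\le n\ell\}$.

Cover $\Ical$ by a grid of mesh $1/(n\ell)$, and $\Ical'$ by a grid on which $\log(2+\beta)$ has mesh $1/n$. They have $O(n)$ and $O(n\log n)$ points. Between neighboring points, the logarithms of $\Phi(\beta)$, $\Phi(-\alpha)$ and $\bar b$ vary by $O(1/n)$, and that of $\bar a$ by $O(\br\beta^{-2}/n)$. Apply Lemma~\ref{lem:conc}(a), and (b) with $x=\eps$, at each grid point. The empirical functions are monotone, so these estimates extend to all of $\Ical$ and $\Ical'$, with $C\eps$ in place of $\eps$.

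On this event $a=\sqrt k\,\eta(\beta)e^{O(\eps)}$ and $b=\sqrt k\,\eta(-\alpha)e^{O(\eps)}$. The relation $\beta a=\alpha b$ becomes $\Theta(\beta)=\Theta(T(\alpha))e^{O(\eps)}$, so $\beta=T(\alpha)(1+O(\eps))$. By Lemma~\ref{lem:functions},
\begin{equation}\label{eq:stab}
m\Phi(-\alpha)=n\Phi(T(\alpha))\,e^{O(\eps)},\qquad a=\sqrt n\,\zeta(T(\alpha))\,e^{O(\eps/L)}.
\end{equation}
The first relation says $\Upsilon(\alpha)=\Upsilon(\alpha_*)+O(\eps)$, so $|\alpha-\alpha_*|\le C\eps/\ell$. The second gives $\sqrt nt=V(\alpha)+O(\eps/\ell)=\sqrt n\mu+O(\eps/\ell)$. The bounds on $k,a,b$ follow.

If $L$ is bounded, then $\psi(\eps)\ge cn\eps^2$ and the second claim follows from the first. If $L$ is large, then $\alpha$ is large and $\beta>0$, and we use only part (a) of Lemma~\ref{lem:conc}. The upper bound on $b$ still gives $\beta\le(1+C\eps)T(\alpha)$. Since $K_g$ and $a_g$ are nondecreasing, both relations in \eqref{eq:stab} hold with $\le$ in place of $=$. Thus $\alpha\ge\alpha_*-C\eps/\ell$ and $\sqrt nt\ge V(\alpha)-C\eps/\ell$. We conclude because $1/2\le V'\le2$ on $\Ical$.
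\end{proof}

\begin{proposition}\label{prop:Et}
For all $d\ge0$, $\ \Pbb(\Ecal_{t_\pm})\le Cn^2e^{-c\Psi_\pm(d)}$.
\end{proposition}

\begin{proof}
If $d$ is bounded by any fixed constant, apply Lemma~\ref{lem:stability} with $\eps=c\min\{d,1\}$.

\emph{Upper tail.} Let $t=t_+$ with $d$ large, so that $\delta$ in \eqref{eq:Psi} is large. Note that $\Psi_+(d)\le C(n+\delta)$. On $\Ecal_t$,
\[
n-a^2=\min_{\lambda\in\Rbb}\|\one-\lambda\bu\|^2\le\big\|\one-\beta^{-1}(\bg+\beta\one)^+\big\|^2\le\|\bg\|^2/\beta^2 .
\]
Multiplying by $t^2$, we obtain $\alpha_*^2+2\delta=nt^2\le\alpha^2+\|\bg\|^2/b^2$. So either $\alpha\ge\alpha_1:=(\alpha_*^2+\delta)^{1/2}$, or $\|\bg\|^2\ge\delta b^2$.

In the first case $K_h(\alpha_1)\ge\max\{1,K_g(0)\}$. The binomial variable $K_h(\alpha_1)$ is independent of $\bg$ and has mean at most $ne^{-\delta/2}$. Splitting according to whether $K_g(0)<n/4$, this has probability at most
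\[
e^{-n/8}\,ne^{-\delta/2}+(4e^{1-\delta/2})^{n/4}\le Ce^{-c(n+\delta)} .
\]
In the second case, suppose first that $\delta\ge2n$. Since $b\ge1$, the probability is at most $\Pbb(\|\bg\|^2\ge\delta)\le e^{-c\delta}$. Suppose now that $\delta<2n$. Outside an event of probability $Ce^{-cn}$ we have $\|\bg\|^2\le2n$ and $\alpha\le\alpha_+$, and then $b_h(\alpha_+)^2\le b^2\le2n/\delta$. By Lemma~\ref{lem:conc}(b) with $x\asymp\delta$, this has probability at most $Cne^{-c\min\{n,\psi(\delta)\}}$. By \eqref{eq:Psi}, each of these bounds is at most $Cne^{-c\Psi_+(d)}$.

\emph{Lower tail.} Let $t=t_-$ with $d>1$. Lemma~\ref{lem:stability} gives the bound $Cn^2e^{-cn}$, so we may assume that $\Psi_-(d)/n$ is large. Put $t'=\max\{t,\sqrt nt\}$. On $\Ecal_t$ we have $\alpha,\beta\le t'$. By \eqref{eq:empirical}, at most $k+(n-k)=n$ of the $m+n$ independent variables $h_j,-g_i$ exceed $t'$. If $t\ge-3$, then $m\Phi(-t')\ge c\Psi_-(d)\ge2n$, and Chernoff's bound applies. If $t<-3$, the probability is at most $4^m\Phi(t)^m\le e^{-cmt^2}$.
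\end{proof}

By \eqref{eq:Psi}, we have $\Psi_\pm(d')\ge c\Psi_\pm(d)$ for $d'\ge d$, and $\Psi_\pm(d')\ge c(d'-1)$. Integrating \eqref{eq:CS}, with $|\dd t|=\dd d'/(\ell\sqrt n)$, we bound the two tails by $Cn^3e^{-c\Psi_\pm(d)}$. The factor $n^3$ is absorbed if $n$ is bounded, or if $\Psi_\pm(d)\ge C_1\log n$ for a large constant $C_1$. In the remaining case $\Psi_\pm(d)\le Cnd^2$; for $\Psi_-$ this is because \eqref{eq:Psi} forces $d\le1$. Theorem~\ref{th:tv} then bounds the tail by $e^{-cnd^2}+Cn^{-1/2}\le Ce^{-c\Psi_\pm(d)}$.\qed

\subsection{Proof of the lower bounds in Theorem \ref{th:main}}
\paragraph{The lower tail for $d\ge2$.} The row player may use the uniform strategy or the first row. Hence $\Pbb(v(M)\le t)\ge\max\{\Phi(\sqrt nt),\Phi(t)\}^m$, which is at least $e^{-C\Psi_-(d)}$ at $t=t_-$.

\paragraph{The upper tail for $d\ge2$.} Let $t=t_+$. Playing the first column gives $\Pbb(v(M)\ge t)\ge\Phi(-t)^n\ge e^{-C(n+L+\delta)}$. By \eqref{eq:Psi} this suffices if $L$ is bounded or $\delta\ge L$. Assume then that $L$ is large and $\delta<L$.

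We use a theorem of Hayakawa, Lyons and Oberhauser \cite{HLO}. If every closed half-space containing $\bz\in\Rbb^n$ has probability at least $p$ under some law, then the convex hull of at least $3n/p$ independent samples contains $\bz$ with probability at least $1/2$. Define $R_0$ by $\lfloor m/2\rfloor\Phi(-R_0)=3n$. Each fixed point of norm at most $R_0$ thus lies in the convex hull of the first $\lfloor m/2\rfloor$ columns with probability at least $1/2$.

Let $R_1=\sqrt nt$. Since $0<\alpha_*-R_0\le C/\ell$, we have $R_0\asymp R_1\asymp\ell$ and $R_1^2-R_0^2\asymp\delta$. Write a column as $(R_1+y)\one/\sqrt n+\bz_\perp$ with $\bz_\perp\perp\one$, and call it \emph{good} if
\[
\|\bz_\perp\|^2\le2n\qquad\text{and}\qquad y\ge y_0:=\sqrt{2n(R_1^2-R_0^2)}\big/R_0 .
\]
The ray from a good column through $t\one$, continued beyond $t\one$, passes at distance $R_1\|\bz_\perp\|/\sqrt{y^2+\|\bz_\perp\|^2}\le R_0$ from the origin. So if one of the last $\lceil m/2\rceil$ columns is good, then with conditional probability at least $1/2$ the point $t\one$ is a convex combination of columns, which implies $v(M)\ge t$. A column is good with probability at least $\frac12\Phi(-R_1-y_0)$, and
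\[
m\Phi(-R_1-y_0)\ge\frac{\Phi(-R_1-y_0)}{\Phi(-R_0)}\ge e^{-C((R_1+y_0)^2-R_0^2)}\ge e^{-C(\delta+\sqrt{n\delta}+n\delta/L)}.
\]
With \eqref{eq:Psi}, this gives $\Pbb(v(M)\ge t)\ge ce^{-C\Psi_+(d)}$.

\paragraph{Both tails for $d<2$.} By \eqref{eq:base2}, $\Psi_\pm(2)\asymp\Psi_\pm(1)$. By monotonicity of the tails, the case $d=2$ therefore covers bounded $n$, as well as $d\ge d_0$ for any fixed $d_0>0$. So let $n$ be large and $d$ small, in which case $\Psi_+(d)\asymp\psi(d)$. If $nd^2\le c\log n$, then $\Psi_\pm(d)=nd^2$ and Theorem~\ref{th:tv} gives the result. We thus assume $nd^2\ge c\log n$, and factors $n^{-C}$ become harmless.

Suppose that $L$ is bounded, so that $\Psi_\pm(d)\asymp nd^2$, and let $s=d/\sqrt{nL}$. We have $v(M\pm s\Jbb)=v(M)\pm s$, and the likelihood ratio of this shift has second moment $e^{nms^2}\le e^{Cnd^2}$. By the Cauchy--Schwarz inequality and Theorem~\ref{th:tv},
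\[
\Pbb\big(\pm(v(M)-\mu)\ge s\big)\ge e^{-Cnd^2}\,\Pbb\big(\pm(v(M)-\mu)\ge0\big)^2\ge ce^{-Cnd^2}.
\]

Suppose now that $L$ is large. In \eqref{eq:product}, fix $a$ and change variables from $(t,b)$ to $(\alpha,\beta)$ on $\{t>0\}$. Since $\dd t\,\dd b=\dd\alpha\,\dd\beta/\alpha$ and $\Wcal\ge\omega\ge\alpha$, every interval $\mathcal S$ satisfies
\begin{equation}\label{eq:integral}
\Pbb(v(M)\in\mathcal S)\ge\iint_{\alpha,\beta>0}\Ebb\Big[\Bin(K_g;m,\Phi(-\alpha))\,f_{K_g,-\alpha}\Big(\frac{\beta a_g}\alpha\Big);\ K_g\ge2,\ \frac\alpha{a_g}\in\mathcal S\Big]\dd\alpha\,\dd\beta,
\end{equation}
where $K_g=K_g(\beta)$ and $a_g=a_g(\beta)$. We restrict the integral to a rectangle $|\alpha-\alpha_1|\le1/(n\ell)$, $|\beta-\beta_1|\le\ell/n$, which has area $4/n^2$. Its center is chosen below, with $\alpha_1\asymp\beta_1\asymp\ell$. We restrict the expectation to the event
\[
K_g=n\Phi(\beta)+O(\sqrt n),\qquad a_g=\bar a(\beta)\big(1+O(n^{-1/2}/L)\big),
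\]
which has probability at least $1/2$ by Lemma~\ref{lem:conc}(a). There, $t=\alpha/a_g$ and $b=\beta a_g/\alpha$ satisfy
\begin{equation}\label{eq:tb}
\sqrt n\,t=\frac{\alpha_1}{\zeta(\beta_1)}+O\Big(\frac1{\ell\sqrt n}\Big),\qquad
\frac b{\sqrt{K_g}\,\eta(-\alpha)}=\frac{\Theta(\beta_1)}{\Theta(T(\alpha_1))}+O\Big(\frac1{\sqrt n}\Big).
\end{equation}
Let $\eps=C_2d$, for a large constant $C_2$. We make two choices of center.

First take $\alpha_1=\alpha_*\pm\eps/\ell$ and $\beta_1=T(\alpha_1)$. Since $V'\ge1/2$, \eqref{eq:tb} gives $\pm(t-\mu)\ge d/\sqrt{nL}$. The density factor in \eqref{eq:integral} is at least $c$, by Lemma~\ref{lem:llt}. Since $|K_g-m\Phi(-\alpha)|\le Cn\eps$, the binomial factor is at least $cn^{-1/2}e^{-Cn\eps^2}$, by \eqref{eq:stirling}. Both tails are therefore at least $e^{-Cnd^2}$. This settles the lower tail, and the upper tail for $d\le n^{-1/3}$.

For $d>n^{-1/3}$, take also $\alpha_1=\alpha_*$ and $\beta_1=(1-\eps)\beta_*$. Since $\zeta'(s)\sim s^{-3}$, we have $\alpha_1/\zeta(\beta_1)\ge\sqrt n\mu+c\eps/\ell$, so $t\ge t_+$. By \eqref{eq:tb}, $b=(1-\eps')\sqrt{K_g}\,\eta(-\alpha)$ with $\eps'\asymp\eps$. Lemma~\ref{lem:conc}(c) bounds the density factor below by $ce^{-C(\sqrt{n\eps}+n\eps/L)}$. Finally,
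\[
|K_g-m\Phi(-\alpha)|\le C\sqrt n+n\eps\beta_*\varphi(\beta_*/2)\le C\sqrt n+Cn\eps/\ell,
\]
so the binomial factor is at least $cn^{-1/2}e^{-Cn\eps^2/L}$. The upper tail is thus at least $e^{-C(\sqrt{nd}+nd/L)}$. The better of the two choices gives $e^{-C\psi(d)}$.\qed

\section{Random games of proportional shape}\label{sec:ldp}
\subsection{Exact exponents at every scale}
In this section $n\to\infty$ and $m/n\to\gamma\in[1,\infty)$, and constants may depend on $\gamma$. Let $\theta_\gamma=\lim\sqrt n\mu$. Let $J_0$ be the Legendre transform of $(\lambda_1,\lambda_2)\mapsto\log\Ebb e^{\lambda_1|g_1|+\lambda_2g_1^2}$, and let $J(x)=\inf_{\lambda>0}J_0(\lambda x,\lambda^2)$, which is finite exactly on $(0,1)$. With $\Ent(p)=-p\log p-(1-p)\log(1-p)$, define
\begin{align*}
I_\gamma(\theta)=\inf_{\kappa,x,y\in(0,1)}\Big\{&\kappa\big(\log4+J(x)+J(y)\big)+\tfrac12\theta^2\kappa^2(x^2+y^2-x^2y^2)-\Ent(\kappa)-\gamma\Ent(\kappa/\gamma)\\
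&-(\gamma-\kappa)\log\Phi(\theta\sqrt\kappa\,x)-(1-\kappa)\log\Phi(-\theta\sqrt\kappa\,y)\Big\}.
\end{align*}

\begin{theorem}\label{th:ldp}
The following hold as $n\to\infty$ with $m/n\to\gamma$.
\begin{enumerate}[label=(\roman*)]
\item If $z_n\to\infty$ and $z_n=o(\sqrt n)$, then $\log\Pbb(\pm(v(M)-\mu)\ge z_n\sigma)\sim-z_n^2/2$.
\item For $\theta>\theta_\gamma$, $\frac1n\log\Pbb(\sqrt n\,v(M)\ge\theta)\to-I_\gamma(\theta)$. For $\theta<\theta_\gamma$, $\frac1n\log\Pbb(\sqrt n\,v(M)\le\theta)\to-I_\gamma(\theta)$.
\item If $\sqrt n\,t_n\to+\infty$, then
\[
\log\Pbb(v(M)\ge t_n)\sim n\log\Phi(-t_n),\qquad\log\Pbb(v(M)\le-t_n)\sim m\log\Phi(-t_n).
\]
\end{enumerate}
The function $I_\gamma$ is continuous and vanishes only at $\theta_\gamma$. It tends to $\log2$ at $+\infty$ and to $\gamma\log2$ at $-\infty$.
\end{theorem}

In particular $I_\gamma$ is not convex, and the constant $c_4$ attached to \eqref{eq:CM} cannot exceed $\log2$. Part (iii) says that beyond the scale $n^{-1/2}$, a single exceptional pure strategy accounts for the whole exponent.

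\subsection{Proof of Theorem \ref{th:ldp}}
\paragraph{Part (i).} We use the notation of Section~\ref{sec:tv}, where now $L\asymp1$ and $s_0\asymp1$. Fix a small $\eps>0$. By Theorem~\ref{th:exact}, Lemma~\ref{lem:stability} and the Cauchy--Schwarz inequality, the coordinates $x$ of $(K,N(\bx),N(\by),v(M))$ satisfy $\|x\|\le\eps\sqrt n$ outside an event of probability $O(e^{-c_\eps n})$. Here the range $|t|>1$ is discarded by Theorem~\ref{th:main}.

On $\|x\|\le\eps\sqrt n$, we apply \eqref{eq:stirling} to both binomial factors of \eqref{eq:product}, and the second part of Lemma~\ref{lem:llt} to both densities. This yields
\[
\sqrt n\,\tilde\rho_k(x')=\exp\Big(-(1+O(\eps))\sum_{i=0}^3\frac{(\Lambda x)_i^2}{2s_i^2}+O(1)\Big).
\]
The coordinate $x_0$ runs over a lattice of mesh of order $n^{-1/2}$. The exponent varies by $O(1)$ over a cell, so the sum over $k$ is comparable to an integral. The quadratic form is that of the Gaussian vector $X$. Hence
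\[
\Pbb\big(\pm(v(M)-\mu)\ge z_n\sigma\big)=e^{O(1)}\Phi\big(-(1+O(\eps))z_n\big)+O(e^{-c_\eps n}).
\]
Let $n\to\infty$ and then $\eps\to0$.

\paragraph{From the density to the tails.} The value is $1$-Lipschitz for the Frobenius norm. By the Gaussian isoperimetric inequality \cite{Borell}, the function $\Phi^{-1}(\Pbb(v(M)\le t))-t$ is nondecreasing. As $\rho$ is continuous by \eqref{eq:explicit}, this implies
\begin{equation}\label{eq:iso}
\min\{\Pbb(v(M)\le t),\Pbb(v(M)\ge t)\}\le C\rho(t)\qquad\text{for all }t .
\end{equation}

\paragraph{Part (ii).} Let $\bz\sim\Ncal(0,I_k)$. By Cram\'er's theorem in $\Rbb^2$ and the contraction principle \cite{DZ}, $N(\bz)/\sqrt k$ satisfies a large deviation principle on $[0,1]$ with speed $k$ and rate $J$. Let $\theta_n\to\theta$ and $k/n\to\kappa\in[0,1]$, and consider the $k$-th term of \eqref{eq:explicit} at $t=\theta_n/\sqrt n$. Write $a=\sqrt k\,x$ and $b=\sqrt k\,y$. The factor $4^kc_k\,ab(1+\chi/(k-1))$ lies between $c$ and $n^C$. The logarithm of the rest of the integrand, divided by $n$, converges to a continuous function uniformly in $(x,y)\in[0,1]^2$.

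By Varadhan's lemma \cite{DZ}, $-\frac1n$ times the logarithm of this term converges to the infimum over $x,y$ of the expression defining $I_\gamma(\theta)$. For $\kappa=0$ this is immediate, since the limit does not depend on $x,y$. The convergence holds along all sequences, so the limit is continuous in $(\kappa,\theta)$ and the convergence is locally uniform. There are only $n$ terms, so $\frac1n\log\rho(\theta/\sqrt n)\to-I_\gamma(\theta)$ locally uniformly.

The upper bounds now follow from \eqref{eq:iso}, because $\sqrt n\,v(M)\to\theta_\gamma$ in probability. The lower bounds follow by integrating $\rho$ over an interval of length $1/n$ adjacent to $\theta/\sqrt n$. Theorem~\ref{th:main} shows that $I_\gamma(\theta)\asymp\min\{1,(\theta-\theta_\gamma)^2\}$.

\paragraph{Part (iii).} Let $t=t_n$. The first column gives the lower bound $\Phi(-t)^n$. Using $b\ge1$ and $a^2\le k$, the $k$-th term of \eqref{eq:explicit} is at most $Cn^2(1+t^2)$ times
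\begin{equation}\label{eq:term}
\binom nk\binom mk\Phi(-t)^{n-k}\,\Ebb e^{-t^2ka^2/2}.
\end{equation}
Fix $\eps\in(0,1/2)$. For $k\le\eps n$, this is at most $e^{(n+m)\Ent(\eps)}\Phi(-t)^{(1-\eps)n}$.

Let $k>\eps n$. Choose $C_\eps\ge1$ such that $e^{-s^2/2}\le C_\eps\Phi(-s)^{1-\eps}$ for all $s\ge0$, and put $p_n=2^{-n-m}C_\eps^{-n}$. Since $J$ is lower semicontinuous and $J(0)=\infty$, there is $x_\eps>0$ with $\Pbb(a\le x_\eps\sqrt k)\le p_n$ for large $n$. Since $a\ge1$ and $nt^2\to\infty$,
\[
\Ebb e^{-t^2ka^2/2}\le e^{-t^2k/2}\big(p_n+e^{-t^2k(x_\eps^2k-1)/2}\big)\le2p_n\,e^{-t^2k/2}
\]
for large $n$. So \eqref{eq:term} is at most $2\Phi(-t)^{(1-\eps)n}$. We sum over $k$, apply \eqref{eq:iso}, and let $\eps\to0$. The lower tail is treated in the same way, because \eqref{eq:explicit} is invariant under $(n,m,t)\mapsto(m,n,-t)$ and we only used $m\asymp n$.

Finally, if $\theta_n\to\pm\infty$ slowly enough, then (ii) and (iii) both apply at $\theta_n/\sqrt n$. This gives the limits of $I_\gamma$ at infinity.\qed

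\section{Open directions and conclusion}\label{sec:open}
\subsection{Open directions}
\paragraph{Constants for wide games.} When $m/n\to\infty$, we have the exact asymptotic variance, but we obtain the tail exponents only up to constant factors. We have also not shown that the rate $n^{-1/2}$ in Theorem~\ref{th:tv} is optimal.

\paragraph{Other distributions.} Theorem~\ref{th:exact} relies on Gaussian entries. In view of \cite{Zhou}, it is natural to ask how fast $m$ may grow before the variance $2/(n^2\log(m/n))$ ceases to hold for, say, Rademacher entries.

\paragraph{Perturbed games.} We have only exploited Theorem~\ref{th:exact} for $A=0$. For general $A$ it describes exactly how the equilibrium of a fixed game responds to Gaussian noise, which may be useful in smoothed analysis.

\subsection{Conclusion}
The law of the value of a Gaussian game can be written in terms of two Gaussian vectors, with no loss. This representation gives the order of the variance and of both tail exponents for every shape, a uniform Gaussian approximation, and exact exponents for proportional shapes.

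\appendix
\section{Estimates for truncated Gaussian variables}\label{ap}
\subsection{Proof of Lemma \ref{lem:functions}}
The functions $r,\eta,\zeta,\tau$ are smooth and positive. Since $r'=\operatorname{Cov}(\xi_s,\xi_s^2)>0$, \eqref{eq:Theta} gives $\Theta'>0$. It therefore suffices to examine $s\to\pm\infty$.

As $s\to+\infty$, the moments of $\xi_s-s$ differ from those of $\Ncal(0,1)$ by terms that are $O(e^{-s^2/4})$, as are their derivatives. Up to exponentially small errors,
\[
r=1+s^2,\qquad\nu=1/s,\qquad\eta=\zeta=s/\sqrt{1+s^2},\qquad\Var(Y_s^2-2\nu Y_s)=2+4/s^2 .
\]
As $s\to-\infty$, the variable $|s|\xi_s$ has density proportional to $e^{-y-\lambda y^2/2}$ on $(0,\infty)$, with $\lambda=s^{-2}$. So $s^2r$, $\eta$ and $\tau$ are smooth functions of $\lambda\in[0,1]$. At $\lambda=0$ the law is exponential, which gives $s^2r=2$, $\eta^2=1/2$, $\nu=1$ and $\Var(Y^2-2Y)=4$. All the claims follow, using $\Theta'=\eta+s\eta'$.\qed

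\subsection{Proof of Lemma \ref{lem:llt}}
The family $(Y_s)$ has the standardized exponential and Gaussian laws as its two limits. Uniformly in $s$, its moments are bounded, its density is bounded and unimodal, and the covariance $\Sigma$ of $(Y_s,Y_s^2-1)$ is nondegenerate. Let $\hat f(\lambda)$ be the characteristic function of this vector. Then $|\hat f(\lambda)|\le C\|\lambda\|^{-1/4}$. This follows from van der Corput's lemma if $|\lambda_2|\ge\|\lambda\|^{1/2}$, and from one integration by parts against $e^{i\lambda_1y}$ otherwise. Together with $1-|\hat f(2\lambda)|^2\le4(1-|\hat f(\lambda)|^2)$, it shows that $|\hat f|$ stays uniformly away from $1$ outside any fixed neighborhood of the origin.

Let $q_k$ be the density of the sum $Z=(Z_1,Z_2)$ of $k$ independent copies of this vector, divided by $\sqrt k$. Let $\varphi_\Sigma$ be the $\Ncal(0,\Sigma)$ density. The classical local limit theorem \cite[Section 19]{BR} holds uniformly in $s$:
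\begin{equation}\label{eq:2d}
|q_k(w)-\varphi_\Sigma(w)|\le Ck^{-1/2}\br w^{-8}.
\end{equation}
Indeed, by Fourier inversion it suffices that the derivatives of order at most $8$ of $\hat f(\lambda/\sqrt k)^k-e^{-\lambda^T\Sigma\lambda/2}$ have $L^1$ norm $O(k^{-1/2})$. For $\|\lambda\|\le c\sqrt k$, a Taylor expansion of $\log\hat f$ bounds them by $Ck^{-1/2}e^{-c\|\lambda\|^2}$. Elsewhere they are at most $Ck^4|\hat f(\lambda/\sqrt k)|^{k-8}+Ce^{-c\|\lambda\|^2}$, whose integral over that region is exponentially small.

For the corresponding sample $\bz$ of $\xi_s$,
\[
N(\bz)=\sqrt k\,\Big(1+\nu^2\,\frac{1+Z_2/\sqrt k-Z_1^2/k}{(1+\nu Z_1/\sqrt k)^2}\Big)^{-1/2}.
\]
Hence $z=(N(\bz)-\sqrt k\,\eta)/\tau$ equals $\sqrt k\,F(Z/\sqrt k)$, where $F(0)=0$ and $F$ has uniformly bounded derivatives near $0$. Its differential at $0$ is $w\mapsto-(w_2-2\nu w_1)/\sqrt{\Var(Y_s^2-2\nu Y_s)}$, which has variance one under $\varphi_\Sigma$. By \eqref{eq:2d}, on a ball of radius $c\sqrt k$ the density of $(Z_1,z)$ differs from that of its Gaussian linearization by $O(k^{-1/2}\br{(w_1,z)}^{-8})$. Integrating over $|w_1|\le c\sqrt k$ proves the first claim for $|z|\le c\sqrt k$. For larger $|z|$ its right-hand side is negative.

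Now let $s$ be bounded. Small exponential tilts of $(Y_s,Y_s^2)$ are affine images of $(Y_{s'},Y_{s'}^2)$ with $s'$ near $s$. Tilt so that $Z$ has mean $w$, and apply \eqref{eq:2d} to the tilted law at its mean. This gives $q_k(w)=\varphi_\Sigma(w)\exp(O(1+\|w\|^3/\sqrt k))$ for $\|w\|\le c\sqrt k$. By a smooth change of variables, an estimate of the same form holds for the density of $(z,\|\bz\|-\sqrt{kr(s)})$.

Given $N(\bz)=a$, the norm $\|\bz\|$ has density proportional to $y^{k-1}e^{say-y^2/2}$. Its mode is $\sqrt{kr(s)}+O(\br z)$, and its maximum is of order one. The density of $z$ is thus comparable to the maximum of the joint density over an interval of length $C\br z$ around $0$ in the second variable. That maximum is $\exp(-z^2/2+O(1+|z|^3/\sqrt k))$.\qed

\subsection{Proof of Lemma \ref{lem:conc}}
\paragraph{Part (a).} The bounds on $K_g$ and $K_h$ are Chernoff bounds. The variables $(g_i+\beta)^+$ have mean of order $\br\beta$ and are uniformly subgaussian around it. By Bernstein's inequality, their empirical mean and variance are within $c\eps$ of the true ones, with the required probability. The bound on $a_g$ follows, because $n/a_g^2-1$ is the empirical variance divided by the squared empirical mean.

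Given $K_h(\alpha)=k\asymp n$, we have $b_h=N(X_1,\dots,X_k)$, where the $X_i$ are independent copies of $\ell\xi_{-\alpha}$. Their density is proportional to $e^{-y\alpha/\ell-y^2/(2L)}$. Their first two moments are of order one, and
\begin{equation}\label{eq:tailX}
\Pbb(X_i^2>y)\le Ce^{-c\phi(y)},\qquad\phi(y)=\sqrt y+y/L .
\end{equation}
Bernstein's inequality controls $\sum X_i$ on both sides, with failure probability $Ce^{-cn\eps^2}$. The same bound holds for the lower tail of $\sum X_i^2$, whose terms are nonnegative with bounded second moment. This gives the upper bound on $b_h$.

\paragraph{Part (b).} Outside an event of probability $Ce^{-cn\min\{x,1\}^2}$, both $K_h$ and $\sum X_i$ have relative error at most $c\min\{x,1\}$. The event in (b) then forces $\sum X_i^2$ to exceed its mean by $y=cnx$. By \eqref{eq:tailX}, some term exceeds $y$ with probability at most $Cne^{-c\phi(y)}$.

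Let $X'=X_1^2$ if $X_1^2\le y$, and $X'=0$ otherwise. Take $\lambda=c'\min\{y/n,\phi(y)/y\}$ with $c'$ small. Since $\phi(y)/y$ decreases, $\lambda X'\le c'\phi(X_1^2)$, and therefore
\[
\Ebb e^{\lambda X'}\le1+\lambda\Ebb X_1^2+\lambda^2\Ebb\big[X_1^4e^{c'\phi(X_1^2)}\big]\le e^{\lambda\Ebb X_1^2+C\lambda^2}.
\]
By Markov's inequality, the truncated sum exceeds $k\Ebb X_1^2+y$ with probability at most $e^{-\lambda y/2}\le e^{-c\psi(x)}$.

\paragraph{Part (c).} Let $b=(1-\eps)\sqrt k\,\eta(-\alpha)$, $S_1=\sum_{i\ge2}X_i$ and $S_2=\sum_{i\ge2}X_i^2$. By Chebyshev's inequality, with probability at least $1/2$ we have $S_1\asymp S_2\asymp n$ and $S_1/\sqrt{S_2}=\sqrt k\,\eta(-\alpha)+O(1)$. Condition on such values. Then $N(X_1,\dots,X_k)=F(X_1)$, where $F(y)=(S_1+y)/\sqrt{S_2+y^2}$ satisfies $|F'|\le C$.

Since $\eps\sqrt k$ is large, $F(0)>b$. At $y_1=\sqrt{12\eps S_2}$ we have $F(y_1)\le(1-2\eps)F(0)+1<b$. So $F$ takes the value $b$ at some point of $[0,y_1]$. On that interval the density of $X_1$ is at least $ce^{-C(\sqrt{n\eps}+n\eps/L)}$, and the claim follows by a change of variables.\qed

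\end{document}
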